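\documentclass[pra,aps,onecolumn,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Second-order temperature shift of trapped atomic Bose-Einstein
condensates at any condensed fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the temperature $T_f$ at which a harmonically trapped dilute
Bose gas has a given condensed fraction $0<f<1$, keeping all terms through
second order in the scattering length $a$. This accuracy was previously
available only at the transition point $f=0$. The relative shift from the
ideal-gas value is $b_0^*+b_1^*(a/\lambda_f)+b_2^*(a/\lambda_f)^2$, where
$\lambda_f$ is the ideal-gas thermal wavelength. The coefficients depend on
the ratio $y\propto a^{2/5}$ of the Thomas-Fermi chemical potential to
$k_BT$, and their leading terms are $b_0^*\simeq-0.456\,y$,
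$b_1^*\simeq-3.426+4.041\sqrt y$ and $b_2^*\simeq-22.93\ln y-42.4$. No
adjustable parameter or lattice constant enters. The Popov approximation
gives only two thirds of the $\sqrt y$ term. It follows that the
extrapolation used to measure the condensation temperature of $^{39}$K has a
systematic error of lower order than $a^2$, which we compute. For the weakest
interactions of that experiment it is comparable to the fitted quadratic
term. The strongest lie in the critical region, outside our expansion, so we
do not derive the fitted coefficient itself.
\end{abstract}

\maketitle

Ultracold atomic gases allow the theory of Bose-Einstein condensation to be
tested quantitatively, because their interactions are described by one tunable
parameter, the s-wave scattering length $a$ (see
Refs.~\cite{dalfovo,andersen} for reviews). One of the oldest such tests, going
back to Lee and Yang \cite{leeyang}, is the dependence of the condensation
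temperature $T_c$ on $a$.

In a uniform gas the mean field does not move $T_c$. The shift is produced by
long-wavelength fluctuations, which are described by a classical
three-dimensional field theory \cite{baym}. Its first order was obtained from
simulations of that theory \cite{am,kps}, and its second order by Arnold, Moore
and Tom\'a\v{s}ik \cite{amt}.

For $N$ atoms of mass $m_a$ in a harmonic trap of mean frequency $\omega$, the
ideal gas condenses at $k_BT_c^0=\hbar\omega[N/\zeta(3)]^{1/3}$. The shift is
usually written as
\begin{equation}\label{shift}
\Delta T_c/T_c^0\simeq b_1(a/\lambda_T)+b_2(a/\lambda_T)^2,
\qquad \lambda_T=\sqrt{2\pi\hbar^2/m_ak_BT_c^0},
\end{equation}
with $b_1=-3.426$ \cite{gps}. Hartree-Fock theory gives $b_2=18.8$
\cite{briscese}. The complete second order is due to Arnold and
Tom\'a\v{s}ik \cite{at}, who found $b_2=-45.86\ln(a/\lambda_T)+\text{const}$,
where the constant requires lattice input.

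Smith \textit{et al.} \cite{smith} measured the shift in $^{39}$K near the
$403$~G Feshbach resonance and fitted $b_1^{exp}=-3.5\pm0.3$ and
$b_2^{exp}=46\pm5$. They recorded the thermal and condensed atom numbers, $N'$
and $N_0$, at condensed fractions of order one percent. The critical number
$N_c$ was then inferred from the mean-field relation \cite{tammuz,review}
\begin{equation}\label{extrap}
N'=N_c+\zeta(2)\Big(\frac{k_BT}{\hbar\omega}\Big)^3y,\qquad
y=\frac{\hbar\omega}{2k_BT}\Big(\frac{15N_0a}{a_{ho}}\Big)^{2/5},
\end{equation}
where $a_{ho}=\sqrt{\hbar/m_a\omega}$. To interpret such data at second order
one needs the theory at nonzero condensed fraction to the same order.

Briscese, Sergeenkov, Grether and de Llano \cite{source,jetp} proposed to
account for $b_2^{exp}$ by adding a Zeeman energy to the Hartree-Fock
Hamiltonian. We do not include such a term. A uniform field shifts all atoms of
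one hyperfine state equally, which redefines the chemical potential, and its
effect on low-energy collisions is already contained in the measured $a(B)$.
Below $T_c$, the available descriptions of the trapped gas are the semi-ideal
model \cite{nsk}, the Hartree-Fock and Popov approximations
\cite{gps,gps97}, and classical-field simulations close to the transition
\cite{prs,smith2}. None of them is complete at order $a^2$ for a fixed
condensed fraction.

Our aim is to obtain the temperature $T_f$ at which $N_0/N=f$, for every
$0<f<1$, through order $a^2$. Noronha \cite{noronha} used this temperature to
study finite-size effects; here we take the thermodynamic limit and study
interactions. We combine the matching method of Refs.~\cite{at,amt} with the
treatment of the ordered phase developed for the classical theory in
Refs.~\cite{bsd,sld}. As in those works, the calculation is systematic
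perturbation theory, and the remainders follow from power counting rather than
from mathematical bounds. All $O(\cdot)$ estimates hold up to powers of
logarithms.

We use units in which $k_BT=1$ and the thermal wavelength $\lambda$ at the
actual temperature is $1$. The kinetic energy is $e_k=k^2/4\pi$ and the
interaction is $\frac g2|\psi|^4$, with $g=2\epsilon$ and
$\epsilon=a/\lambda>0$. In dimensional regularization $a$ is the physical
scattering length. An effective range of order $a$, or a three-body force, does
not contribute at second order \cite{at}. We abbreviate
\[
n_*=\zeta(3/2),\qquad Z=\zeta(1/2)=-1.46035 .
\]
Let $w=\mu-V(\mathbf r)-2gn_*$ be the local chemical potential measured from
its first-order critical value, and let $\nu$ be its value at the trap center.
For $N\to\infty$ at fixed $\epsilon$ and $f$ the gas is locally uniform. The
reduced numbers $\cN'=(\hbar\omega)^3N'$ and $\cN_0=(\hbar\omega)^3N_0$ are
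then
\begin{equation}\label{lda}
\cN'=I^{3/2}n',\qquad \cN_0=I^{3/2}n_0,\qquad
I^\alpha\phi\equiv\frac1{\Gamma(\alpha)}\int_0^\infty dv\,v^{\alpha-1}\phi(\nu-v),
\end{equation}
where $n'(w)$ and $n_0(w)$ are the noncondensed and condensed densities of the
uniform gas. A function equal to $w^s$ for $w>0$ and zero otherwise is mapped
by $I^\alpha$ to $\Gamma(s+1)\nu^{s+\alpha}/\Gamma(s+1+\alpha)$. The
definition of $y$ in Eq.~(\ref{extrap}) becomes
\begin{equation}\label{ydef}
y^{5/2}=g\,\Gamma(7/2)\,\cN_0 .
\end{equation}
At fixed $f$ we have $y\sim\epsilon^{2/5}$, so the relevant regime is
$\epsilon^2\ll y\ll1$.

In the normal part of the cloud, $w<0$, define
\begin{equation}\label{Dminus}
D(w)=\Li_{3/2}(e^w)-n_*=-2\sqrt{-\pi w}+\sum_{k\ge1}\zeta(\tfrac32-k)\frac{w^k}{k!}.
\end{equation}
The second-order pressure of Huang, Yang and Luttinger \cite{hyl} [Eq.~(3.1)
of Ref.~\cite{at}], re-expanded at fixed $w$, is
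\begin{equation}\label{hyl}
P=\Li_{5/2}(e^w)+g\,(n_*^2-D^2)
+2g^2\bigg[D^2\,\partial_wD+\sum_{i,j,k\ge1}\frac{e^{(i+j+k)w}}{\sqrt{ijk}\,(i+k)(j+k)}\bigg].
\end{equation}
Here $n'=\partial_wP$ and $n_0=0$.

In the condensed part, $w>0$, we use the effective potential as a function of
$x=gn_0$,
\begin{equation}\label{U}
U=g^{-1}(\tfrac12x^2-wx)+U_1(x,w)+g\,U_2(x,w)+\cdots,
\end{equation}
where $U_L$ collects the $L$-loop terms. The piece $-2gn_*|\psi|^2$ of the
action is treated as a counterterm, which cancels the constant $n_*$ in every
tadpole. The amplitude and phase modes have squared masses $p^2=3x-w$ and
$q^2=x-w$. With $\omega_n=2\pi n$,
\begin{equation}\label{U1}
U_1+2n_*x=\frac12\sum_n\int\!\frac{d^3k}{(2\pi)^3}
\ln\big[\omega_n^2+(e_k+p^2)(e_k+q^2)\big]
=-\frac{2\sqrt\pi}{3}\sum_n\big(m_+^{3/2}+m_-^{3/2}\big),
\end{equation}
where $m_\pm=2x-w\pm\sqrt{x^2-\omega_n^2}$ and the sums are defined by
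analytic continuation.

At the tree-level minimum $x=w$ one has
$\sqrt{m_+}+\sqrt{m_-}=\sqrt{2(w+|\omega_n|)}$. Denoting partial derivatives
by subscripts, we find there
\begin{equation}\label{oneloop}
-U_{1,w}=-\sum_n\sqrt{2\pi(w+|\omega_n|)}\equiv n_*+D(w),\qquad
U_{1,x}=2D+2w\,\partial_wD .
\end{equation}
The first quantity is the Bogoliubov depletion, and it defines $D$ for $w>0$.
The term $2w\,\partial_wD$ is the anomalous average. Expanding the terms with
$n\ne0$ and using the functional equation of $\zeta$ gives
\begin{equation}\label{Dplus}
D(w)=-\sqrt{2\pi w}+\sum_{k\ge1}(-1)^{k(k+1)/2}\zeta(\tfrac32-k)\frac{w^k}{k!},
\qquad 0<w<2\pi .
\end{equation}
For general small $x$ and $w$, the same expansion of Eq.~(\ref{U1}) reads
\begin{equation}\label{h}
U_1=-\frac{2\sqrt\pi}3(p^3+q^3)+h,\qquad
h=\text{const}-n_*w-Z(3x^2-2xw+\tfrac12w^2)+\cdots .
\end{equation}

We next need $U_2$, given by the figure-eight and sunset diagrams, through
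degree two in $x$ and $w$. Call a line soft if it has zero frequency and
$e_k\sim x,|w|$, and hard otherwise. Hard lines can be Taylor expanded in $x$,
$w$ and the soft momenta. There are three contributions.

(i) If both loops are soft, the classical theory gives
\[
\tfrac18(3A_p^2+2A_pA_q+3A_q^2)-\tfrac12x\,(3H_{ppp}+H_{pqq}).
\]
Here $A_p=-2\sqrt\pi\,p$ is the tadpole and
$H_{abc}=-4\pi\ln(a+b+c)+\text{const}$ is the sunset, both built from
propagators of the form $e^{-2\sqrt\pi\,pr}/r$.

(ii) If one loop is soft, the hard loop corrects its mass, which gives
$\frac12A_p(h_x+2xh_{xx})+\frac12A_qh_x$. The momentum dependence of the hard
loop requires two cubic vertices, hence a factor $x$, and first enters at degree
$5/2$.

(iii) If both loops are hard, the result is a power series in $x$ and $w$. It
absorbs the ultraviolet constant of $H$.

We fix this series by comparing with the normal phase. For $w=-m<0$ and
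$x\to0$, the figure-eight is $D(w-2x)^2$ up to $O(x^2)$, so
\begin{equation}\label{match}
U_2=D^2-x\,[4D\,\partial_wD+2S(m)]+O(x^2),
\end{equation}
where $-2g^2S$ is the sunset self-energy at zero frequency and momentum. A line
of imaginary-time length $s$, windings included, contributes
$s^{-3/2}e^{-ms-\pi r^2/s}$. If the backward line has length $s$, the two
forward lines have lengths $j-s$ and $k-s$ with $j,k$ positive integers. The
Gaussian integral over $\mathbf r$ yields
\begin{equation}\label{Sdef}
S(m)=\sum_{j,k\ge1}\int_0^{\min(j,k)}ds\,\frac{e^{-m(j+k-s)}}{(jk-s^2)^{3/2}} .
\end{equation}
The divergence at $s=j=k$ renormalizes $a$ and is removed by the
regularization.

To expand Eq.~(\ref{Sdef}), take $j\le k$, put $\sigma=j-s$, and write the
exponential as $e^{-mk}[1-m\sigma+(e^{-m\sigma}-1+m\sigma)]$. We use
\[
\int_0^j\frac{ds}{(jk-s^2)^{3/2}}=\frac1{k\sqrt{j(k-j)}},\qquad
\int_0^j\frac{\sigma\,ds}{(jk-s^2)^{3/2}}=\frac1{\sqrt{jk}}-\frac{\sqrt{k-j}}{k\sqrt j},
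\]
where the first integral has finite part zero at $j=k$. Since
$\Li_{1/2}(e^{-t})=\sqrt{\pi/t}+Z+O(t)$, the first of the three terms gives
\[
2\int_m^\infty dt\,\Li_{1/2}^2(e^{-t})
=-2\pi\ln m+8\pi K_1-8Z\sqrt{\pi m}-2Z^2m+O(m^{3/2}),
\]
with
$K_1=\frac1{4\pi}\int_0^1\frac{dt}t\big[\Li_{1/2}^2(t)-\frac{\pi t}{1-t}\big]=-0.630568$
\cite{amt}. The second gives
\[
m\,\Li_{1/2}^2(e^{-m})-m\sum_{j,k}\frac{e^{-m\max(j,k)}}{\sqrt{jk}}=\pi-4+O(m^{3/2}).
\]
Indeed, summation by parts with
$\sum_{j\le k}j^{-1/2}=2\sqrt{k+1/2}+Z+O(k^{-3/2})$ shows that the double sum
is $4/m+2Z\sqrt{\pi/m}+Z^2+O(\sqrt m)$. The third term is a trapezoidal sum,
with mesh $m$, of a bounded, piecewise smooth function of $(mj,mk)$ that
vanishes on the axes. It equals its integral up to $o(m)$. The constants from
the last two terms therefore add up to the corresponding continuum integral, in
which the overall scale can be integrated out. Thus
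\begin{gather}
S(m)=-2\pi\ln m+S_0-8Z\sqrt{\pi m}-2Z^2m+o(m),\label{S}\\
S_0=8\pi K_1-2\int_0^1d\alpha\int_0^\alpha d\beta\,
\frac{\ln(1+\alpha-\beta)}{(\alpha-\beta^2)^{3/2}}=-15.848-0.740=-16.588 .\nonumber
\end{gather}

Matching contributions (i)--(iii) to Eqs.~(\ref{match}) and (\ref{S}), we
obtain
\begin{align}
U_2={}&\frac\pi2(3p^2+2pq+3q^2)+2\pi x\Big[3\ln p+\ln\frac{p+2q}3\Big]-2S_0x\nonumber\\
&+2\sqrt\pi Z\,[p(9x-w)+q(3x-w)]+Z^2(w^2-8xw)+c\,x^2+\cdots .\label{U2}
\end{align}
The omitted terms have degree $5/2$ or more. The constant $c$ is left
undetermined, and it will not be needed.

To minimize $U$ we add a small source for $\psi$, expand in $g$, and then
remove the source, so that $q\to0$ last \cite{sld}. The total density is
$-U_w$, and its tree-level part is $n_0$. Hence
\begin{align}
gn_0&=w+gx_1+g^2x_2+\cdots, & x_1&=-U_{1,x},\qquad x_2=U_{1,x}U_{1,xx}-U_{2,x},\label{x}\\
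n'&=n_*+D+g\,n_1+\cdots, & n_1&=U_{1,x}U_{1,xw}-U_{2,w}.\label{np}
\end{align}
As $q\to0$ we have $p\to\sqrt{2w}$. With $W=\frac32\pi p+2\sqrt\pi Zw$,
Eqs.~(\ref{h}) and (\ref{U2}) give
\begin{align*}
U_{1,x}U_{1,xx}&=W/q+14\pi+27\sqrt\pi Zp+O(w),\\
U_{2,x}&=W/q+10\pi+8\pi\ln p-2\pi\ln3-2S_0+30\sqrt\pi Zp+O(w),\\
U_{1,x}U_{1,xw}&=-W/q-5\pi-9\sqrt\pi Zp-8Z^2w+O(w^{3/2}),\\
U_{2,w}&=-W/q-3\pi-6\sqrt\pi Zp-6Z^2w+O(w^{3/2}).
\end{align*}
The Goldstone singularities $1/q$ cancel. They do so at every order in $w$,
because the term of $U_2$ linear in $q$ is $\frac12A_qU_{1,x}$. Using also
Eq.~(\ref{oneloop}), we are left with
\begin{align}
x_1&=3\sqrt{2\pi w}+4Zw+3\zeta(-\tfrac12)w^2+O(w^3),\label{x1}\\
x_2&=-4\pi\ln(2w)+4\pi+2\pi\ln3+2S_0-3Z\sqrt{2\pi w}+O(w),\label{x2}\\
n_1&=-2\pi-3Z\sqrt{2\pi w}-2Z^2w+O(w^{3/2}).\label{n1}
\end{align}
By Eq.~(\ref{Dplus}), the last line equals $-\partial_wD^2$ to the stated
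accuracy. This is the form that $n_1$ has for $w<0$ by Eq.~(\ref{hyl}).

Before integrating over the trap we must estimate what has been left out, since
the edge of the condensate is always critical. For small $|w|$, the most
singular $L$-loop terms come from the classical theory, whose expansion
parameter is $g/\sqrt{|w|}$. They contribute $O(g^{L-1}|w|^{1-L/2})$ to $n_0$
and to $n'-n_*$. The expansion fails only in the shell $|w|\lesssim g^2$, where
both quantities are $O(g)$. The shell therefore contributes $O(g^3\sqrt\nu)$ to
Eq.~(\ref{lda}), whether one uses the exact or the truncated densities. The
terms with $L\ge4$ outside the shell contribute the same amount, together with
$O(g^3)$ to $\cN'$ from the outer cloud. The $L=3$ terms are integrable at
$w=0$. They change $\cN_0$ by $O(g^2\nu)$, and their contribution to $\cN'$
differs by $O(g^2\nu)$ from its value at $\nu=0$, where only Eq.~(\ref{hyl}) is
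needed. Consequently
\begin{equation}\label{Nnu}
\cN'=G_0(\nu)+g\,G_1(\nu)+g^2G_2+O(g\nu^3+g^2\nu+g^3),
\end{equation}
with $G_0=I^{3/2}(n_*+D)$ and, after an integration by parts,
$G_1=I^{1/2}(n_*^2-D^2)$. The constant is
\begin{equation}\label{G2}
G_2=\int_0^\infty\frac{|D(-v)|^3\,dv}{3\sqrt\pi\,v^{3/2}}
+\sum_{i,j,k\ge1}\frac{2}{(i+k)(j+k)\sqrt{ijk\,(i+j+k)}}
=9.527+4.422=13.949 .
\end{equation}

To expand $G_0$ and $G_1$, we first use in the whole cloud the real part of the
normal-phase integrand, continued to $w+i0$. We then add the difference from
the true integrand, which is supported on $w>0$. For $G_0$ the first part is
$\operatorname{Re}\Li_3(e^\nu)$. By Eqs.~(\ref{Dminus}) and (\ref{Dplus}), the
difference is $-\sqrt{2\pi w}-2Zw-\zeta(-\frac12)w^2+O(w^5)$. Therefore
\begin{equation}\label{G0}
G_0=\zeta(3)+\zeta(2)\nu-\frac{\nu^2}2\Big(\ln\nu-\frac32+\frac\pi{\sqrt2}\Big)
-\frac{2Z\nu^{5/2}}{\Gamma(7/2)}-\frac{\nu^3}{12}
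-\frac{2\zeta(-\frac12)\nu^{7/2}}{\Gamma(9/2)}-\frac{\nu^4}{288}+O(\nu^6).
\end{equation}
For $G_1$, the normal-phase integrand is $n_*^2-D^2=\sum_lc_le^{lw}$, where
\[
c_l=\frac{2n_*}{l^{3/2}}-\sum_{i=1}^{l-1}\frac1{[i(l-i)]^{3/2}}
\sim-\frac{3Z}{l^{5/2}}-\frac{15\,\zeta(-\frac12)}{4\,l^{7/2}}
-\frac{35\,\zeta(-\frac32)}{8\,l^{9/2}}-\cdots .
\]
The first part is the real part of the continuation of
$\sum_lc_ll^{-1/2}e^{l\nu}$, whose leading singular piece is
$-3Z\Li_3(e^\nu)$. The difference is
$-6\pi w-2\sqrt{2\pi}Zw^{3/2}+O(w^{5/2})$. This gives
\begin{equation}\label{G1}
G_1=R_0+R_1\nu-8\sqrt\pi\,\nu^{3/2}
+\frac{\nu^2}2\Big[R_2+3Z\Big(\ln\nu-\frac32-\frac\pi{\sqrt2}\Big)\Big]+O(\nu^3),
\end{equation}
where
\[
R_0=\sum_l\frac{c_l}{\sqrt l}=6.17743,\qquad
R_1=\sum_lc_l\sqrt l=8.2152,\qquad
R_2=\sum_l\Big(c_ll^{3/2}+\frac{3Z}l\Big)=1.365 .
\]
These values follow from the exact $c_1$ and $c_2$ and the asymptotic series
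for $l\ge3$.

It remains to express $\nu$ through the observable $y$. We insert
Eqs.~(\ref{x1}) and (\ref{x2}) into Eq.~(\ref{ydef}) and use
$I^{3/2}\ln w=\nu^{3/2}[\ln(4\nu)-8/3]/\Gamma(5/2)$. The result is
\begin{equation}\label{ynu}
\Big(\frac y\nu\Big)^{5/2}=1
+g\Big[\frac{5\gamma}{2\sqrt\nu}+4Z+\frac{12}7\zeta(-\tfrac12)\nu\Big]
+\frac{5g^2}{2\nu}\big[\Lambda(\nu)-Z\gamma\sqrt\nu\,\big]
+O\Big(g\nu^2+g^2+\frac{g^3}{\nu^{3/2}}\Big),
\end{equation}
with
\[
\gamma=\frac{9\sqrt2}{16}\pi^{3/2}=4.42958,\qquad
\Lambda(\nu)=-4\pi\ln(8\nu)+\frac{44\pi}3+2\pi\ln3+2S_0=-4\pi\ln\nu-6.327 .
\]
Its inverse is $\nu=y+g\delta_1+g^2\delta_2+O(gy^3+g^2y+g^3y^{-1/2})$, where
\begin{equation}\label{delta}
\delta_1=-\gamma\sqrt y-\frac85Zy-\frac{24}{35}\zeta(-\tfrac12)y^2,\qquad
\delta_2=\frac54\gamma^2-\Lambda(y)+\frac{29}5Z\gamma\sqrt y .
\end{equation}

We now substitute this into Eq.~(\ref{Nnu}) and set $g=2\epsilon$:
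\begin{equation}\label{main}
\cN'=F_0(y)+\epsilon F_1(y)+\epsilon^2F_2(y)
+O\big(y^6+\epsilon y^3+\epsilon^2y+\epsilon^3y^{-1/2}\big).
\end{equation}
Here $F_0=G_0$, $F_1=2(G_1+\delta_1\partial_yG_0)$ and
$F_2=4[G_2+\zeta(2)\delta_2-\gamma R_1\sqrt y\,]$. Explicitly,
\begin{align}
F_0={}&\zeta(3)+\zeta(2)y-(\tfrac12\ln y+0.3607)y^2+0.8788\,y^{5/2}
-\tfrac1{12}y^3+0.0357\,y^{7/2}-\tfrac1{288}y^4,\nonumber\\
F_1={}&12.355-14.573\,y^{1/2}+24.117\,y+(8.859\ln y-17.538)y^{3/2}\nonumber\\
&-(9.054\ln y+7.035)y^2+12.482\,y^{5/2},\nonumber\\
F_2={}&82.68\ln y+258.8-392.4\,y^{1/2}.\label{F}
\end{align}
Since $N'=(1-f)N$, the temperature is determined by
\begin{equation}\label{Tf}
\frac{T_f}{T_f^0}=\Big[\frac{\zeta(3)}{\cN'(y,\epsilon)}\Big]^{1/3},\qquad
\epsilon=\frac a{\lambda_T}\sqrt{\frac{T_f}{T_c^0}},\qquad
y=\Big[\frac{15\sqrt\pi\,\zeta(3)}4\,\frac{fa}{\lambda_T}\Big]^{2/5}\frac{T_c^0}{T_f},
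\end{equation}
where $T_f^0=(1-f)^{1/3}T_c^0$ is the ideal-gas value. Equations
(\ref{main})--(\ref{Tf}) are our main result. At fixed $0<f<1$ the four
remainders in Eq.~(\ref{main}) are of order $\epsilon^{12/5}$,
$\epsilon^{11/5}$, $\epsilon^{12/5}$ and $\epsilon^{14/5}$. Iterating
Eq.~(\ref{Tf}) therefore gives $T_f$ as a series in $(a/\lambda_T)^{1/5}$ and
its logarithm, complete through order $(a/\lambda_T)^2$.

For comparison with Eq.~(\ref{shift}), let $\lambda_f$ be the thermal
wavelength at $T_f^0$. Then
$T_f/T_f^0-1=b_0^*+b_1^*(a/\lambda_f)+b_2^*(a/\lambda_f)^2+\cdots$, and the
coefficients begin as
\begin{align}
b_0^*&=-0.4561\,y+O(y^2),\nonumber\\
b_1^*&=b_1+\frac{2\gamma\zeta(2)}{3\zeta(3)}\sqrt y+O(y)=-3.426+4.041\sqrt y+O(y),\label{bstar}\\
b_2^*&=\frac52b_1^2-\frac{F_2}{3\zeta(3)}+O(\sqrt y)=-22.93\ln y-42.4+O(\sqrt y).\nonumber
\end{align}
The function $F_0$ and the number $F_1(0)$ are already contained in Popov
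theory \cite{gps,gps97}. That theory drops the anomalous average in
Eq.~(\ref{oneloop}), which replaces $3\sqrt{2\pi w}$ by $2\sqrt{2\pi w}$ in
Eq.~(\ref{x1}), and $\gamma$ by $2\gamma/3$. It thus first fails at order
$a^{6/5}$. Note also that $b_2^*$, unlike $b_2$, needs no lattice input,
because the condensate cuts off the critical fluctuations everywhere except in
a thin shell.

We now apply the result to the $^{39}$K experiment. Equation (\ref{extrap})
assigns to each data point the critical number $\cN_{ext}=\cN'-\zeta(2)y$. The
true transition occurs at $\nu_c=\epsilon^2(32\pi\ln\epsilon+386.7)$
\cite{at,am}, where
$\cN_c=\zeta(3)+2R_0\epsilon+4G_2\epsilon^2+\zeta(2)\nu_c$. With the remainder
of Eq.~(\ref{main}), the error of the extrapolation is
\begin{align}
\cN_{ext}-\cN_c={}&[F_0(y)-\zeta(3)-\zeta(2)y]+\epsilon\,[F_1(y)-F_1(0)]\nonumber\\
&+\epsilon^2\big[82.68\ln(y/\epsilon^2)-433-392\sqrt y\,\big].\label{bias}
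\end{align}
At fixed $f$, the first term is of order $\epsilon^{4/5}\ln\epsilon$ and the
second of order $\epsilon^{6/5}$. Both are asymptotically larger than the
$\epsilon^2$ term that the experiment seeks. A quadratic fit to the
extrapolated values therefore does not isolate the $b_2$ of Eq.~(\ref{shift}).

As an example take $\epsilon=0.005$, typical of the weakly interacting
reference series \cite{smith,review}, and $y=0.045$, which corresponds to
$f\simeq1\%$. The three terms of Eq.~(\ref{bias}) are $0.0028$, $-0.0119$ and
$0.0026$. The apparent $T_c$ is then too high by $0.17\%$. Attributed to $b_2$,
this would be an excess of about $70$, with the sign and the order of magnitude
of $b_2^{exp}$. The estimate is rough. Equation (22) of Ref.~\cite{sld} supplies
the next term of Eq.~(\ref{x}), $x_3\simeq-(307.5+47.25\ln w)/\sqrt w$. Carried
through the same inversion, it adds about $2.9\times10^3\epsilon^3/\sqrt y$ to
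Eq.~(\ref{bias}) and lowers the estimate by a quarter.

We cannot turn this into a prediction of the number $46$. The one-loop term of
$n_0$ equals the tree term at $w\simeq72\pi\epsilon^2$. For $f=1\%$ the trap
center reaches this value at $\epsilon\simeq0.02$, whereas the data extend to
$\epsilon\simeq0.04$ \cite{review}. That range requires the nonperturbative
functions of Ref.~\cite{prs}, together with finite-size corrections and a model
of the differential measurement.

The calculation can be checked against known results at several points. The
sum $R_0$ gives $b_1=-2R_0/3\zeta(3)=-3.42603$. Keeping only the first term of
Eq.~(\ref{G2}) gives $\frac52b_1^2-4G_2/3\zeta(3)=18.78$, the Hartree-Fock
value of Ref.~\cite{briscese}.\footnote{The bracket in Eq.~(3.12) of
Ref.~\cite{at} equals $n_*^2-G_2$, and our $G_2$ reproduces the number $21.4$
quoted there. The term $n_*^2$ arises from truncating the pressure at fixed
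$\mu$, where the omitted Hartree insertions $\epsilon^k/\mu^{k-2}$ are also of
second order. It is absent in the expansion at fixed $w$.} The combination
$\frac12-\ln(6\sqrt\pi)-S_0/4\pi=-0.5441$ is the matching constant $C_1$ of
Ref.~\cite{at}. The $Z$-independent parts of Eqs.~(\ref{x1})--(\ref{n1}) agree
with the classical results, Eqs.~(22) and (32) of Ref.~\cite{sld}, for two
components with $u_0=2\pi^2g$ and $M_0^2=n_0/2\pi$, up to the additive mass
shift that $S_0$ fixes. Finally, the coefficient $28\sqrt\pi Z$ of $x\sqrt m$
is obtained independently from contribution (ii) and from Eqs.~(\ref{match})
and (\ref{S}).

To summarize, we have extended the second-order temperature shift of a
harmonically trapped Bose gas from the transition point to every fixed
condensed fraction. The result, Eqs.~(\ref{main})--(\ref{Tf}), has no free
parameter. It also gives, outside the critical region, the systematic error
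(\ref{bias}) of the standard determination of $T_c$.

A direct test would be to measure $N'$ against $N_0$ in a large, weakly
interacting cloud with $72\pi\epsilon^2\ll y\ll1$, where no extrapolation is
needed. Since the magnetic field enters only through $a$, data from different
broad resonances and different atomic species should follow the same function
$\cN'(y,\epsilon)$. This distinguishes our result from the resonance-dependent
coefficients of Refs.~\cite{source,jetp}.

\end{document}
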